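\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\ug}{\mathfrak u}
\newcommand{\ub}{\overline{\mathfrak u}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\mg}{\mathfrak m}
\newcommand{\pg}{\mathfrak p}
\newcommand{\rg}{\mathfrak r}
\newcommand{\toba}{\mathscr B}
\newcommand{\wtoba}{\widetilde{\mathscr B}}
\newcommand{\htoba}{\widehat{\mathscr B}}
\newcommand{\At}{\mathtt A}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\co}{\operatorname{co}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gldim}{\operatorname{gldim}}

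\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Integrable Hopf algebras and Cartan type]{Smoothly integrable Hopf algebras and braidings of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hopf algebras, Nichols algebras, global dimension, smooth integration.
\\
MSC2020: 16T05, 16T20, 16E10, 17B37.}

\begin{abstract}
A finite-dimensional Hopf algebra is smoothly integrable, in the sense of Negron and Pevtsova, when it is the fibre of a Hopf algebra of finite global dimension over a smooth central coideal subalgebra. We determine the integrable bosonizations of Nichols algebras over arbitrary semisimple Hopf algebras in characteristic zero. More generally, we prove that the infinitesimal braiding of any integrable Hopf algebra with the Chevalley property is of finite Cartan type.

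We also decide integrability for pointed Hopf algebras of Cartan type over abelian groups, and for Drinfeld doubles of bosonizations over abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\ku$ of characteristic zero. The small quantum group $\mathfrak u_q(\mathfrak g)$ is the quotient of the De Concini--Kac algebra $U_q(\mathfrak g)$ by the augmentation ideal of a central subalgebra \cite{DP}. The algebra $U_q(\mathfrak g)$ has finite global dimension, so $\mathfrak u_q(\mathfrak g)$ behaves like a complete intersection. Negron and Pevtsova \cite{NP} turned this observation into a definition. They call a finite-dimensional Hopf algebra $\ug$ \emph{(smoothly) integrable} if it fits into a sequence
\begin{align}\label{eq:intro}
Z\hookrightarrow U\twoheadrightarrow \ug=U/Z^+U,
\end{align}
where $U$ is a Noetherian Hopf algebra of finite global dimension, flat over a smooth central coideal subalgebra $Z$. They also consider \emph{formal} integrations, in which $Z$ is a power series ring. They proved that an integrable Hopf algebra has finitely generated cohomology, as conjectured in general in \cite{EO}, and that its support varieties can be computed on the hypersurfaces $U/(f)$, $f\in Z^+$. This description underlies their results on the tensor product property; see \cite{Co} for a recent application.

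\medbreak

To know the reach of this method one has to know which Hopf algebras are integrable. The natural test class consists of the bosonizations $\toba(V)\#L$ of finite-dimensional Nichols algebras by semisimple Hopf algebras. When $V$ is of diagonal type, Angiono's distinguished pre-Nichols algebra \cite{An-dist} provides a candidate for $U$. It has finite global dimension in Cartan type, but in the other families of Heckenberger's list \cite{H-classif} some root vectors remain nilpotent. Finite generation of cohomology for these families was approached in \cite{AAPW} by other means. Recently Andruskiewitsch, Jaklitsch, Nguyen, Oswald, Plavnik, Shepler and Wang \cite{AJ+} applied sequences like \eqref{eq:intro} to Cartan type, under a technical condition, and noted that the technique does not seem to work for the other diagonal types.

The failure of one candidate does not exclude all the others, since $U$ need be neither graded nor pointed; quantized function algebras are typical examples. Beyond diagonal type there is no general candidate and no complete list of finite-dimensional Nichols algebras. As far as we know, the integrable bosonizations have not been determined before.

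\medbreak

Recall that $\ug$ has the \emph{Chevalley property} if its Jacobson radical $J$ is a Hopf ideal. This holds for the bosonizations above and for the duals of all finite-dimensional pointed Hopf algebras. In this case $\ug$ has an \emph{infinitesimal braiding}, which is a Yetter--Drinfeld module over $\ug/J$. Let $C$ be the largest central Hopf subalgebra of $\ug$, and put $\ub=\ug/C^+\ug$. The infinitesimal braidings of $\ug$ and $\ub$ coincide as braided vector spaces, see Remark \ref{rem:ubar}.

We say that a Yetter--Drinfeld module $V$ is \emph{admissible} if it is a sum of one-dimensional ones, $V\simeq\bigoplus_{i\in\I}\ku_{g_i}^{\chi_i}$, such that
\begin{align}\label{eq:admissible}
g_i^{N_i}&=1, & \chi_i^{N_i}&=\varepsilon, & \text{where } N_i&=\ord\chi_i(g_i), & i&\in\I.
\end{align}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\ug$ be a finite-dimensional Hopf algebra with the Chevalley property, and let $V$ be the infinitesimal braiding of $\ub$.
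\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{main-a} If $\ug$ is formally integrable, then $V$ is admissible. In particular, the infinitesimal braiding of $\ug$ is diagonal of finite Cartan type.
\item\label{main-b} Assume that $\ug$ is radically graded, for instance the bosonization of a Nichols algebra by a semisimple Hopf algebra. Then $\ug$ is integrable if and only if it is formally integrable, if and only if $V$ is admissible.
\end{enumerate}
\end{theorem}

Thus no bosonization of a Nichols algebra whose braiding is not of Cartan type is integrable, whether the braiding is diagonal or not. The proof that $V$ is admissible uses no classification of Nichols algebras or of semisimple Hopf algebras, and it does not assume generation in degree one. The skew-primitive elements of $\ub^*$ act on $U$ by skew derivations. These become inner over the fraction field of $Z$, and the elements that implement them have a pole along a divisor. At this divisor $U$ is a hereditary order, and a comparison of ranks shows that each simple summand of $V$ has dimension one.

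Pointed Hopf algebras need not have the Chevalley property. For them we prove:

\begin{theorem}\label{thm:pointed}
Let $\ug$ be a finite-dimensional pointed Hopf algebra with abelian group of group-likes $\Gamma$ and infinitesimal braiding $\bigoplus_{i\in\I}\ku_{g_i}^{\chi_i}$. Put $N_i=\ord\chi_i(g_i)$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item If $\ug$ is formally integrable, then $\chi_i^{N_i}=\varepsilon$ for all $i\in\I$.
\item If the braiding is of Cartan type and $\chi_i^{N_i}=\varepsilon$ for all $i\in\I$, then $\ug$ is integrable.
\end{enumerate}
\end{theorem}

This decides integrability for all the Hopf algebras in the classification of Andruskiewitsch and Schneider \cite{AS}. We also obtain results on Drinfeld doubles, see \S\ref{subsec:doubles}. Our theorems concern Hopf algebras $U$; they say nothing about the deformation sequences of bare algebras that are also used in \cite{AJ+}. They leave open two cases, both about Hopf algebras that are not graded.

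\begin{question}
Which non-graded Hopf algebras satisfying the conclusion of Theorem \ref{thm:main} \ref{main-a} are integrable? Can a non-graded pointed Hopf algebra be integrable if its braiding is not of Cartan type?
\end{question}

The paper is arranged as follows. In \S\ref{sec:prelim} we collect facts on the Chevalley property and on Cartan type, and we replace integrations by the weaker notion of a regular deformation. In \S\ref{sec:fibres} we study the fibres of a regular deformation and their semisimple quotients. In \S\ref{sec:main} we prove the necessary condition first; then we construct integrations in the graded case, and finally we treat pointed Hopf algebras and doubles.

\subsection*{Notation}
We set $\I=\{1,\dots,\theta\}$ and use Sweedler's notation. Our reference for Hopf algebras is \cite{Rad}. A semisimple Hopf algebra $L$ is cosemisimple, its antipode is involutive, and the category $\yd{L}$ is semisimple. We write $\ku_g^\chi$ for the one-dimensional object of $\yd{L}$ with coaction given by a group-like $g$ and action given by a character $\chi$. Left coactions are denoted by $\lambda$ and right coactions by $\rho$. The left and right coinvariants of $M$ are ${}^{\co L}M$ and $M^{\co L}$. A right $\ug$-comodule is a left $\ug^*$-module by $\kappa\rh a=a_{(0)}\kappa(a_{(1)})$.

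We shall use a standard consequence of characteristic zero. In a finite-dimensional Hopf algebra, if $\Delta(x)=x\ot1+g\ot x$ and $gx=xg$, then $x\in\ku(1-g)$. Hence, if $\Delta(x)=x\ot1+g\ot x$, $x\notin\ku(1-g)$ and $gxg^{-1}=qx$, then
\begin{align}\label{eq:skew-primitive}
N:=\ord q&\ge2, & x^N&\in\ku(1-g^N).
\end{align}

\section{On integrable Hopf algebras}\label{sec:prelim}

\subsection{The Chevalley property}

Let $L$ be a semisimple Hopf algebra. An $L$-bicomodule algebra is the same as a module algebra over the semisimple Hopf algebra $L^*\ot (L^*)^{\mathrm{op}}$. We call a subspace, a map or a bimodule \emph{equivariant} if it is compatible with both coactions. The next lemma is known \cite{Li,SV,AMS}; we recall the argument because we need the element $e$.

\begin{lemma}\label{lem:wedderburn}
Let $\Omega\supseteq\ku$ be a field, let $E$ be a finite-dimensional $L$-bicomodule algebra over $\Omega$, and put $\Sigma=E/\rad E$.
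\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item The radical of $E$ is equivariant.
\item There is an element $e=\sum_i a_i\ot b_i\in\Sigma\ot_\Omega\Sigma$, coinvariant on both sides, such that
\begin{align}\label{eq:separability}
\sum_i a_ib_i&=1, & \sum_i aa_i\ot b_i&=\sum_i a_i\ot b_ia, & a&\in\Sigma.
\end{align}
\item The category of equivariant $\Sigma$-bimodules over $\Omega$ is semisimple.
\item The projection $E\to\Sigma$ has an equivariant algebra section.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=L^*\ot(L^*)^{\mathrm{op}}$. Let $\ell_a$ be left multiplication by $a$, and $\tau(a)=\operatorname{tr}\ell_a$. For $h\in H$ we have $\ell_{h\cdot a}=h_{(1)}\ell_aS(h_{(2)})$. As $S^2=\id$, it follows that $\tau(h\cdot a)=\varepsilon(h)\tau(a)$. So the form $\tau(ab)$ is $H$-linear. Its radical is $\rad E$, which proves (i).

The corresponding form on $\Sigma$ is non-degenerate, and a pair of dual bases gives the element in (ii). If $t$ is an equivariant linear projection onto a sub-bimodule, then $x\mapsto\sum_{i,j}a_i\,t(b_ixa_j)\,b_j$ is an equivariant bimodule projection onto it. This proves (iii). For (iv), the proof of Wedderburn's principal theorem corrects a linear section, modulo successive powers of the radical, by a formula that involves only the multiplication and $e$. It suffices to start with an equivariant linear section.
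\end{proof}

Let $\ug$ be a finite-dimensional Hopf algebra with the Chevalley property, $J$ its radical and $L=\ug/J$. Then $\gr\ug=\bigoplus_nJ^n/J^{n+1}\simeq R\#L$, where $R$ is a graded Hopf algebra in $\yd{L}$ generated by $V=R^1$. This $V$ is the \emph{infinitesimal braiding} of $\ug$. The Nichols algebra $\toba(V)$ is a quotient of $R$, so it is finite-dimensional. We say that $\ug$ is \emph{radically graded} if $\ug\simeq\gr\ug$.

We put $K=\ug^*$. The first terms of its coradical filtration are $K_0=J^\perp=L^*$ and $K_1=(J^2)^\perp$. The dual $V^*$ is an object of $\yd{K_0}$, namely the space of right coinvariants of the Hopf bimodule $K_1/K_0$. The dual of $\ku_g^\chi$ is $\ku_\chi^g$, so $V$ is admissible if and only if $V^*$ is.

\begin{lemma}\label{lem:P}
There is a subspace $P\subseteq K$ with $P\cap K_0=0$, which is an object of $\yd{K_0}$ isomorphic to $V^*$, such that
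\begin{align}\label{eq:P}
h\cdot y&=h_{(1)}yS(h_{(2)}), & \Delta(y)&=y\ot1+y_{(-1)}\ot y_{(0)}, & h&\in K_0,\ y\in P.
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wedderburn}, $\ug\to L$ has an equivariant algebra section. Its transpose is a $K_0$-bilinear coalgebra retraction $r:K\to K_0$. Let $y\in M:=K_1\cap\ker r$. Since $\Delta(y)\in K_0\ot K_1+K_1\ot K_0$ and $(r\ot r)\Delta(y)=0$, we have
\[
\Delta(y)=(r\ot\id)\Delta(y)+(\id\ot r)\Delta(y)\in K_0\ot M+M\ot K_0.
\]
The two summands make $M$ a Hopf bimodule isomorphic to $K_1/K_0$. We let $P$ be its space of right coinvariants.
\end{proof}

\begin{remark}\label{rem:ubar}
The largest central Hopf subalgebra $C$ of any finite-dimensional Hopf algebra $\ug$ is commutative, hence semisimple and cosemisimple. Its normalized integral $e_C$ is a central idempotent of $\ug$, and $\ub\simeq\ug e_C$ as algebras.

Suppose that $\ug$ has the Chevalley property. Then $C$ embeds in $L$ and acts trivially on $V$, and $\ub$ has the Chevalley property with semisimple quotient $\Lb=L/C^+L$. As $(J/J^2)e_C=V\#Le_C$, the infinitesimal braiding of $\ub$ is $V$, with the action and coaction of $\Lb$ induced by those of $L$. The braiding itself is unchanged.
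\end{remark}

\subsection{Pre-Nichols algebras of Cartan type}

A \emph{pre-Nichols algebra} of $V\in\yd{L}$ is a graded Hopf algebra quotient of $T(V)$ in $\yd{L}$ that projects onto $\toba(V)$. We need the following version of Takeuchi's correspondence.

\begin{prop}\cite[Proposition 3.6]{AAGMV}\label{prop:takeuchi}
Let $R$ be a connected Hopf algebra in $\yd{L}$. The maps $\At\mapsto R/R\At^+$ and $B\mapsto{}^{\co B}R$ are inverse bijections between right coideal subalgebras and quotient left module coalgebras of $R$. If $\At$ corresponds to $B$, then $R\simeq B\ot\At$ as right $\At$-modules.
\end{prop}

Let $V=\bigoplus_{i\in\I}\ku_{g_i}^{\chi_i}$ with $\dim\toba(V)<\infty$. Put $q_{ij}=\chi_j(g_i)$ and $N_i=\ord q_{ii}$. The $g_i$ commute with each other, and so do the $\chi_i$, because the braiding identifies the two tensor products of any two summands. We say that $V$ is of \emph{Cartan type} if for all $i\ne j$ there is an integer $a_{ij}$, $-N_i<a_{ij}\le0$, with $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. In this case we use the following results.

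\begin{itemize}[leftmargin=*]
\item By \cite{H-Weyl}, $(a_{ij})$ is a Cartan matrix of finite type, and the PBW generators $x_\beta$ of $\toba(V)$ are indexed by its positive roots. If $\beta$ is conjugate to the simple root $\alpha_i$ under the Weyl group, then $x_\beta$ has height $N_\beta=N_i$.
\item By \cite[\S3]{An-dist}, the \emph{distinguished pre-Nichols algebra} $\wtoba$ is $\Z^\theta$-graded, and it has a filtration whose associated graded algebra is a quantum affine space in the $x_\beta$. Hence $\gldim\wtoba<\infty$.
\item By \cite[\S4]{An-dist}, the elements $x_\beta^{N_\beta}$ generate a braided Hopf subalgebra $\widetilde Z$ with $\wtoba/\wtoba\widetilde Z^+=\toba(V)$. Their ordered monomials form a basis of $\widetilde Z$, and $[x_\beta^{N_\beta},\wtoba]_c=0$.
\end{itemize}

\begin{lemma}\label{lem:cartan}
Let $V\in\yd{L}$ be admissible, with $\dim\toba(V)<\infty$. Then $V$ is of finite Cartan type. Moreover $\widetilde Z$ is a central polynomial subalgebra of $\wtoba$, on which $L$ acts and coacts trivially.
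\end{lemma}

\begin{proof}
By \eqref{eq:admissible}, $q_{ij}^{N_i}=q_{ji}^{N_i}=1$. So $q_{ij}q_{ji}$ is a power of $q_{ii}$, and $V$ is of Cartan type. We have $q_{ii}^{a_{ij}N_j}=(q_{ij}q_{ji})^{N_j}=1$, so $N_i$ divides $a_{ij}N_j$. Therefore the lattice $\bigoplus_i\Z N_i\alpha_i$ is stable under the Weyl group, and it contains every $N_\beta\beta$. By \eqref{eq:admissible}, $L$ acts and coacts trivially on the components of $\wtoba$ whose degrees lie in this lattice. Hence braided commutators with $x_\beta^{N_\beta}$ are ordinary commutators.
\end{proof}

\subsection{Integrations and regular deformations}

\begin{definition}\cite[\S2]{NP}
An \emph{integration} of a finite-dimensional Hopf algebra $\ug$ is a surjective Hopf algebra map $\pi:U\to\ug$, together with a central left coideal subalgebra $Z\subseteq U$, such that:
\begin{itemize}[leftmargin=*]
\item $U$ is Noetherian of finite global dimension;
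\item $Z$ is smooth of finite type, $U$ is finite and flat over $Z$, and $\ker\pi=Z^+U$.
\end{itemize}
A \emph{formal integration} is defined in the same way, with $Z=\ku[[t_1,\dots,t_n]]$ and completed tensor products. An integration is \emph{conormal} if $Z$ is a Hopf subalgebra.
\end{definition}

Using right coideal subalgebras gives the same notion, and completing an integration gives a formal one \cite[Remark 2.2, Lemma 2.10]{NP}. For the necessary conditions we keep only part of the structure.

\begin{definition}
Let $Z=\ku[[t_1,\dots,t_n]]$, with maximal ideal $\mg$. A \emph{regular deformation} of $\ug$ is a $Z$-algebra $A$ of finite global dimension, free of finite rank over $Z$, with a $Z$-linear structure of $\ug$-bicomodule algebra and an isomorphism $A/\mg A\simeq\ug$ of bicomodule algebras.
\end{definition}

\begin{lemma}\label{lem:reduction}
If $\ug$ is formally integrable, then $\ub$ has a regular deformation. If the integration is conormal, then $\ug$ has one too.
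\end{lemma}

\begin{proof}
The maps $\lambda=(\pi\ot\id)\Delta$ and $\rho=(\id\ot\pi)\Delta$ make $U$ a $\ug$-bicomodule algebra. We have $\rho(z)=z\ot1$ and $\lambda(z)\in\ug\ot Z$ for $z\in Z$. In the conormal case $\lambda(z)=1\ot z$, and we take $A=U$.

In general, $\lambda(z)$ commutes with $\lambda(U)$ and with $1\ot U$. By Nakayama's lemma $\lambda(U)(1\ot U)=\ug\ot U$, so $\lambda(z)$ is central. Hence the coefficient coalgebra of the comodule $Z$ is central in $\ug$. It generates a central Hopf subalgebra, so $\lambda(Z)\subseteq C\ot Z$. Thus the induced coactions $\overline\lambda$, $\overline\rho$ of $\ub$ on $U$ are $Z$-linear.

Lift $e_C$ to an idempotent $f\in U$. The $Z$-modules $fU(1-f)$ and $(1-f)Uf$ vanish modulo $\mg$, so they vanish and $f$ is central. The idempotents $\overline\lambda(f)$ and $1\ot f$ commute and agree modulo $\mg$, so they are equal. Likewise $\overline\rho(f)=f\ot1$. Therefore the direct factor $A=Uf$ is a regular deformation of $\ub$.
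\end{proof}

\section{Fibres of regular deformations}\label{sec:fibres}

Throughout this section $A$ is a regular deformation of $\ug$, and $\pi:A\to\ug$ is the projection. For a prime $\pg$ of $Z$ with residue field $\Omega$, we call $E=A\ot_Z\Omega$ the \emph{fibre} at $\pg$.

\begin{lemma}\label{lem:fibres}
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{fib-cleft} There is a right colinear section $\gamma:\ug\to A$ of $\pi$, and it induces an isomorphism $Z\ot\ug\simeq A$. In particular $A^{\co\ug}=Z$.
\item\label{fib-galois} For every fibre $E$, the maps $a\ot b\mapsto\lambda(a)(1\ot b)$ and $a\ot b\mapsto(a\ot1)\rho(b)$ are bijections from $E\ot_\Omega E$ onto $\ug\ot E$ and $E\ot\ug$.
\item\label{fib-simple} ${}^{\co\ug}E=\Omega$, and the only ideals of $E$ that are left subcomodules are $0$ and $E$.
\item\label{fib-hereditary} The fibre at $0$ is semisimple. If $\pg$ has height one, then every finitely generated $A_\pg$-module that is torsion-free over $Z_\pg$ is projective.
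\end{enumerate}
\end{lemma}

\begin{proof}
\ref{fib-cleft} The $\ug^*$-module $\ug$ is free of rank one. A lift of a generator gives a map $Z\ot\ug^*\to A$ between free $Z$-modules that is bijective modulo $\mg$, hence bijective.

\ref{fib-galois} The corresponding maps for $A$ are bijective for the same reason.

\ref{fib-simple} If $\lambda(a)=1\ot a$, then $a\ot1=1\ot a$ by \ref{fib-galois}, so $a\in\Omega$. If an ideal $I$ is a left subcomodule, then the first map in \ref{fib-galois} embeds $I\ot E+E\ot I$ in $\ug\ot I$. Comparing dimensions we get $I\ot E\subseteq E\ot I$, so $I=0$ or $I=E$.

\ref{fib-hereditary} A Frobenius form on $\ug$ lifts to a $Z$-linear Frobenius form on $A$. So every fibre is self-injective, and its finitely generated modules of finite projective dimension are projective. Each $A_\pg$ has finite global dimension. This proves the first claim.

Now let $t$ be a uniformizer of $Z_\pg$ and let $M$ be as in the statement. A finite projective resolution of $M$ reduces modulo $t$ to one of $M/tM$, so $M/tM$ is projective over $E$. Let $M'$ be a first syzygy of $M$. Then
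\[
\Ext^1_{A_\pg}(M,M'/tM')=\Ext^1_E(M/tM,M'/tM')=0.
\]
Hence multiplication by $t$ is surjective on $\Ext^1_{A_\pg}(M,M')$. This group vanishes by Nakayama's lemma, so $M$ is projective.
\end{proof}

Part \ref{fib-hereditary} is the usual behaviour of a homologically homogeneous ring in codimension one \cite{BH}.

\medbreak

For the rest of the section we assume that $\ug$ has the Chevalley property. We regard a fibre $E$ as an $L$-bicomodule algebra through $\ug\to L$. By Lemma \ref{lem:wedderburn}, $\Sigma=E/\rad E$ is an $L$-bicomodule algebra too. Notice that $\Sigma^{\co L}$ is the algebra of invariants of $K_0$ under $\rh$.

\begin{prop}\label{prop:centre}
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{centre-i} If $c\in{}^{\co L}\Sigma$ commutes with $\Sigma^{\co L}$, then $c\in\Omega$.
\item\label{centre-ii} The action $\rh$ of $K_0\ot\Omega$ on $\Sigma$ is faithful.
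\end{enumerate}
\end{prop}

\begin{proof}
\ref{centre-i} Let $p:E\to\Sigma$ be the projection. The algebra map
\begin{align*}
\psi&=(\id\ot p)\lambda:E\to\ug\ot\Sigma & &\text{satisfies} & (\id\ot\psi)\lambda&=(\Delta\ot\id)\psi.
\end{align*}
So $\ker\psi$ is a proper ideal and a left subcomodule. By Lemma \ref{lem:fibres} \ref{fib-simple}, $\psi$ is injective.

Choose an equivariant algebra section $\iota:\Sigma\to E$ and an algebra section $s:L\to\ug$. Let $\lambda_\Sigma$ be the left coaction of $L$ on $\Sigma$. Consider the algebra maps
\begin{align*}
\psi_1&=\psi\iota, & \psi_2&=(s\ot\id)\lambda_\Sigma
\end{align*}
from $\Sigma$ to $\ug\ot\Sigma$. They agree modulo the nilpotent ideal $J\ot\Sigma$. Since left and right coactions commute, both maps are $K_0$-linear, where $K_0$ acts on the second factor of $\ug\ot\Sigma$ by $\rh$. With $e$ as in Lemma \ref{lem:wedderburn}, put
\[
w=\sum_i\psi_1(a_i)\psi_2(b_i).
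\]
Then $w$ is $K_0$-invariant, that is, $w\in\ug\ot\Sigma^{\co L}$. By \eqref{eq:separability}, $w\equiv1$ modulo $J\ot\Sigma$, so $w$ is invertible, and $\psi_1(a)w=w\psi_2(a)$ for all $a\in\Sigma$.

By hypothesis $\psi_2(c)=1\ot c$, and this element commutes with $w$. Hence $\psi(\iota c)=1\ot c$, and
\[
(\id\ot\psi)\lambda(\iota c)=1\ot1\ot c=(\id\ot\psi)(1\ot\iota c).
\]
As $\psi$ is injective, $\iota c\in{}^{\co\ug}E=\Omega$. Thus $c\in\Omega$.

\ref{centre-ii} By Lemma \ref{lem:fibres} \ref{fib-galois}, the elements $(a\ot1)\rho(b)$ span $\Sigma\ot L$. An element of $K_0\ot\Omega$ that annihilates $\Sigma$ therefore vanishes on $L$.
\end{proof}

Let $\Lambda$ be an $L$-bicomodule algebra and $Y\in\yd{K_0}$. We make $\Lambda\ot Y$ an equivariant $\Lambda$-bimodule by
\begin{align}\label{eq:alpha}
\begin{aligned}
b(a\ot y)b'&=ba\,(y_{(-1)}\rh b')\ot y_{(0)},\\
h\rh(a\ot y)&=(h_{(1)}\rh a)\ot h_{(2)}\cdot y,
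\end{aligned}
\end{align}
with the left coaction of $L$ on the first factor. The compatibility between the right action of $\Lambda$ and $\rh$ is the Yetter--Drinfeld condition. This is a form of $\alpha$-induction, whose morphisms are known to be governed by a centre of the algebra \cite{FFRS}. Here the argument is direct.

\begin{lemma}\label{lem:simple}
If $Y\in\yd{K_0}$ is simple, then $\Sigma\ot Y$ is a simple equivariant $\Sigma$-bimodule.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wedderburn} it is enough to show that each endomorphism $\phi$ is scalar. Fix a basis $(y_j)$ of $Y$ and write $\phi(1\ot y)=\sum_jf_j(y)\ot y_j$. The element $1\ot y$ is left coinvariant and commutes with $\Sigma^{\co L}$, so the same is true of each $f_j(y)$. By Proposition \ref{prop:centre} \ref{centre-i}, $\phi$ is induced by an $\Omega$-linear endomorphism $\phi_0$ of $\Omega\ot Y$, which is clearly $K_0$-linear. Since $\phi$ is right $\Sigma$-linear,
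\begin{align*}
(y_{(-1)}\rh a)\ot\phi_0(y_{(0)})&=(\phi_0(y)_{(-1)}\rh a)\ot\phi_0(y)_{(0)}, & a&\in\Sigma.
\end{align*}
By Proposition \ref{prop:centre} \ref{centre-ii}, $\phi_0$ is colinear. As $Y$ is simple and $\ku$ is algebraically closed, $\phi_0\in\Omega$.
\end{proof}

\section{Integrable Hopf algebras of Cartan type}\label{sec:main}

\subsection{The necessary condition}

\begin{theorem}\label{thm:necessary}
Let $\ug$ be a finite-dimensional Hopf algebra with the Chevalley property. If $\ug$ has a regular deformation, then its infinitesimal braiding is admissible.
\end{theorem}

\begin{proof}
Let $A$ be a regular deformation, let $P$ be as in Lemma \ref{lem:P}, and let $Y$ be a simple subobject of $P$. We have to show that $Y\simeq\ku_g^\chi$ with $g^N=1$ and $\chi^N=\varepsilon$, where $N=\ord\chi(g)$.

\medbreak
\emph{Step 1. The action of $Y$ is generically inner.}
Let $Q$ be the fibre at $0$. It is semisimple by Lemma \ref{lem:fibres}. Take $e\in Q\ot Q$ as in Lemma \ref{lem:wedderburn} and define
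\begin{align*}
m&:Y\to Q, & m(y)&=\sum_i(y\rh a_i)\,b_i.
\end{align*}
By \eqref{eq:separability}, $m(y)a=\sum_i(y\rh aa_i)\,b_i$. Expanding by \eqref{eq:P}, we obtain
\begin{align}\label{eq:inner}
y\rh a&=m(y)\,a-(y_{(-1)}\rh a)\,m(y_{(0)}), & a&\in Q.
\end{align}
The element $e$ is coinvariant on both sides, $\rh$ commutes with $\lambda$, and $hy=(h_{(1)}\cdot y)h_{(2)}$ in $K$. Hence
\begin{align}\label{eq:m-equivariant}
m(y)&\in{}^{\co L}Q, & h\rh m(y)&=m(h\cdot y), & h&\in K_0.
\end{align}

\medbreak
\emph{Step 2. The map $m$ has a pole along a divisor.}
Suppose that $m(Y)\subseteq A$. The character $\epsilon=\varepsilon\pi$ of $A$ satisfies $\epsilon(\kappa\rh a)=\kappa(\pi(a))$ for $\kappa\in K$. Applying it to \eqref{eq:inner}, we get
\[
y=\epsilon(m(y))\,1-\epsilon(m(y_{(0)}))\,y_{(-1)}\in K_0.
\]
This contradicts $P\cap K_0=0$. Now $Z$ is a normal domain and $A$ is free over it, so $A$ is the intersection of the $A_\pg$ over the primes of height one. We fix such a prime with $m(Y)\not\subseteq\Lambda:=A_\pg$.

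\medbreak
\emph{Step 3. The dimension of $Y$ is one.}
Put $\rg=\rad\Lambda$. Then $\Sigma=\Lambda/\rg$ is the semisimple quotient of the fibre at $\pg$, and $\rg$ is equivariant. Let
\[
M=\Lambda+\Lambda\,m(Y)\subseteq Q.
\]
The action of $K$ preserves $\Lambda$. So \eqref{eq:inner} and \eqref{eq:m-equivariant} show that $M$ is an equivariant $\Lambda$-bimodule, and that
\begin{align*}
\Lambda\ot Y&\to M/\Lambda, & a\ot y&\mapsto a\,m(y)+\Lambda,
\end{align*}
is a surjective map of equivariant bimodules. It induces a surjection $\Sigma\ot Y\to M/(\Lambda+\rg M)$. The target is non-zero by Nakayama's lemma, because $M\ne\Lambda$. By Lemma \ref{lem:simple} this surjection is bijective.

Thus there is a surjection of left $\Lambda$-modules $M\to\Sigma\ot Y$ that vanishes on $\Lambda$ and sends $m(y)$ to $1\ot y$. By Lemma \ref{lem:fibres} \ref{fib-hereditary}, $M$ is projective. So the surjection lifts to a map of left modules
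\[
f:M\to\Lambda\ot Y,
\]
which is surjective by Nakayama's lemma. But $M$ and $\Lambda$ are free $Z_\pg$-modules of the same rank. Therefore $\dim Y=1$ and $f$ is bijective.

Write $Y=\ku y\simeq\ku_g^\chi$ and $m=m(y)$, and identify $\Lambda\ot Y$ with $\Lambda$. Then $f(m)\in1+\rg$ and $f(1)\in\rg$. The element $b=f(1)f(m)^{-1}$ satisfies $f(bm)=f(1)$, so $bm=1$. Hence
\begin{align}\label{eq:pole}
m\text{ is invertible in }Q\quad\text{and}\quad m^{-1}\in\rg.
\end{align}

\medbreak
\emph{Step 4. The orders of $g$ and $\chi$.}
Put $q=\chi(g)$ and $N=\ord q$. By \eqref{eq:skew-primitive}, $y^N=\mu(1-g^N)$ for some $\mu\in\ku$. By \eqref{eq:inner}, $y$ acts on $Q$ as $\alpha+\beta$, where
\begin{align*}
\alpha(a)&=ma, & \beta(a)&=-(g\rh a)\,m.
\end{align*}
Since $g\rh m=qm$, we have $\beta\alpha=q\alpha\beta$, so $y^N$ acts as $\alpha^N+\beta^N$. Moreover
\[
\beta^N(a)=(-1)^Nq^{N(N-1)/2}(g^N\rh a)\,m^N=-(g^N\rh a)\,m^N.
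\]
Comparing the two expressions for $y^N\rh a$, we see that $c=m^N-\mu$ satisfies
\begin{align}\label{eq:c}
ca&=(g^N\rh a)\,c, & a&\in Q.
\end{align}
In particular $c$ commutes with $Q^{\co L}$, and it is left coinvariant by \eqref{eq:m-equivariant}. By Proposition \ref{prop:centre} \ref{centre-i}, $c$ lies in the fraction field of $Z$. If $c=0$, then $1=\mu\,m^{-N}\in\rg$ by \eqref{eq:pole}, which is absurd. So $c\neq0$, and \eqref{eq:c} says that $g^N$ acts trivially on $Q$. By Proposition \ref{prop:centre} \ref{centre-ii}, $g^N=1$.

Finally, $m^N=c+\mu$ lies in the fraction field of $Z$, so it is $K_0$-invariant, and it is non-zero by \eqref{eq:pole}. As $h\rh m^N=\chi^N(h)\,m^N$ for $h\in K_0$, we conclude that $\chi^N=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main-a}]
By Lemma \ref{lem:reduction}, $\ub$ has a regular deformation. So $V$ is admissible by Theorem \ref{thm:necessary}. The last claim follows from Lemma \ref{lem:cartan} and Remark \ref{rem:ubar}.
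\end{proof}

\subsection{The graded case}

Let $\ug=R\#L$ be radically graded, and assume that $V=R^1$ is admissible over $\Lb$. Then $R$ is a finite-dimensional graded Hopf algebra generated by $V$, in the category of Yetter--Drinfeld modules over the finite abelian group generated by the $g_i$. Angiono proved that any such $R$ is a Nichols algebra \cite{An-crelle}. So $R=B:=\toba(V)$.

If $V$ is admissible over $L$ itself, then $\wtoba\#L$ is an integration by Lemma \ref{lem:cartan}; this is the construction used in \cite{NP,AJ+}. In general we only know that the defining ideal of $\wtoba$ is a subobject over $\Lb$. We therefore replace $\wtoba$ by a canonical central extension of $B$.

Let $X\in\yd{L}$ be an object on which $C$ acts trivially, so that $X$ is also an object of $\yd{\Lb}$. Let $X^{\mathrm{tr}}$ be the space of elements on which $\Lb$ acts and coacts trivially. We claim that it is a subobject over $L$. Indeed, if $x\in X^{\mathrm{tr}}$ then $x_{(-1)}\ot x_{(0)}\in C\ot X$. The Yetter--Drinfeld condition and the centrality of $C$ give
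\begin{align*}
h_{(1)}x_{(-1)}\ot h_{(2)}\cdot x_{(0)}&=x_{(-1)}h\ot x_{(0)}=hx_{(-1)}\ot x_{(0)}, & h&\in L.
\end{align*}
Using the antipode we get $x_{(-1)}\ot h\cdot x_{(0)}=\varepsilon(h)\,x_{(-1)}\ot x_{(0)}$. Together with coassociativity, this proves the claim. Thus $X=X^{\mathrm{tr}}\oplus X^{\mathrm{nt}}$ in $\yd{L}$, where $X^{\mathrm{nt}}$ is the sum of the non-trivial isotypic components over $\Lb$. Both braidings between $X^{\mathrm{tr}}$ and any object with trivial action of $C$ are the flip.

\begin{prop}\label{prop:cover}
There is a pre-Nichols algebra $\htoba\in\yd{L}$ of $V$, of finite global dimension, with a central braided Hopf subalgebra $Z=Z^{\mathrm{tr}}$ such that $Z$ is a polynomial ring, $\htoba$ is free of finite rank over $Z$, and $\htoba/Z^+\htoba=B$.
\end{prop}

\begin{proof}
Let $T=T(V)$, let $\pi:T\to B$ be the projection, and put $\At={}^{\co B}T$. Let $I$ be the ideal of $T$ generated by:
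\begin{enumerate}[leftmargin=*,label=\rm{(\arabic*)}]
\item the subspace $\At^{\mathrm{nt}}$;
\item the commutators $xa-ax$, with $x\in V$ and $a\in\At^{\mathrm{tr}}$;
\item the elements $(\id\ot f\pi)\Delta(a)$, with $a\in\At$, $f\in B^*$ and $f(1)=0$.
\end{enumerate}
Each family spans a graded subobject of $\ker\pi$ in $\yd{L}$. Let $p:T\to\htoba:=T/I$ be the projection and $Z=p(\At)$. By (1) and (2), $Z=Z^{\mathrm{tr}}$ is central. By (3),
\begin{align}\label{eq:coinvariant}
(p\ot\pi)\Delta(a)&=p(a)\ot1, & a&\in\At.
\end{align}

\emph{The ideal $I$ is a Hopf ideal.} Let $a\in\At$. Since $\Delta(a)\in\At\ot T$, \eqref{eq:coinvariant} gives
\[
(p\ot\pi\ot\id)(\Delta\ot\id)\Delta(a)=p(a^{(1)})\ot1\ot a^{(2)}.
\]
By coassociativity this means that $(p\ot\id)\Delta(a)\in Z\ot\At$. So the algebra map $\varphi=(p\ot p)\Delta$ sends $\At$ into $Z\ot Z$. This subspace is trivial over $\Lb$ and central in the braided tensor product $\htoba\ot\htoba$. Hence $\varphi$ vanishes on (1) and (2). Applying \eqref{eq:coinvariant} to the second factor of $(p\ot\id)\Delta(a)$, we get $(\varphi\ot\pi)\Delta(a)=\varphi(a)\ot1$. Hence $\varphi$ vanishes on (3).

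Thus $\htoba$ is a pre-Nichols algebra, $Z$ is a Hopf subalgebra, and $\htoba/Z^+\htoba=B$. By Proposition \ref{prop:takeuchi}, $\htoba$ is free of rank $\dim B$ over $Z$. By the Artin--Tate lemma $Z$ is finitely generated. It is an ordinary commutative connected graded Hopf algebra in characteristic zero, so it is a polynomial ring on homogeneous generators.

\emph{The global dimension is finite.} We compare $\htoba$ with $\wtoba$ in $\yd{\Lb}$. As in \cite[Proposition 2.2]{AC}, the point is that a Hopf ideal of a central extension of a Nichols algebra comes from the central subalgebra. By Proposition \ref{prop:takeuchi}, the image of $\At$ in $\wtoba$ is $\widetilde Z$. By Lemma \ref{lem:cartan}, the projection $T\to\wtoba$ vanishes on (1), (2) and (3). We obtain a surjection $\htoba\ot_Z\widetilde Z\to\wtoba$ between free $\widetilde Z$-modules of rank $\dim B$, which must be bijective.

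The kernel of the graded surjection of polynomial rings $Z\to\widetilde Z$ is generated by a homogeneous regular sequence. So $\wtoba$ is the quotient of $\htoba$ by a central regular sequence, and it has finite projective dimension over $\htoba$. As $\gldim\wtoba<\infty$, the trivial module has finite projective dimension over $\htoba$. Since $\htoba$ is connected graded, $\gldim\htoba<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main-b}]
By part \ref{main-a}, it remains to integrate $\ug$ when $V$ is admissible over $\Lb$. Put $U=\htoba\#L$. The subalgebra $Z$ is central in $U$, because $L$ acts trivially on it. It is a left coideal, because it is a braided Hopf subalgebra in $\yd{L}$. The algebra $U$ is free of finite rank over $Z$, hence Noetherian, and $U/Z^+U=\ug$. Finally $\gldim U\le\gldim\htoba<\infty$, since $L$ is semisimple \cite{LL}.
\end{proof}

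\begin{example}\label{ex:groups}
Let $G$ be a finite group and $\ug=\toba(V)\#\ku G$. Then $C=\ku G_0$, where $G_0$ consists of the central elements of $G$ that act trivially on $V$. So $\ug$ is integrable if and only if $V$ is admissible over $G/G_0$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{ex:abelian} If $G$ is abelian, the condition is that $V$ is of Cartan type and $\chi_i^{N_i}=\varepsilon$ for all $i$. Indeed, these two properties imply $q_{ij}^{N_i}=1$ for all $j$, that is, $g_i^{N_i}\in G_0$.
\item Every Dynkin diagram of finite Cartan type, labelled by roots of unity, occurs. Choose the braiding matrix with $q_{ji}=1$ for $i<j$, and realize it over $\prod_i\Z/N_i$.
\item If $G$ has trivial centre and $V$ has a simple summand of dimension greater than one, then $\ug$ is not integrable. This applies to the bosonizations of the Fomin--Kirillov algebras by $\mathbb S_3$, $\mathbb S_4$ and $\mathbb S_5$.
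\end{enumerate}
\end{example}

\subsection{The pointed case}

Here we use the right coaction alone.

\begin{lemma}\label{lem:rank-one}
Let $\ug$ be a finite-dimensional Hopf algebra with a regular deformation $A$. Let $\Gamma$ be an abelian group of group-likes, $g\in\Gamma$ and $\chi\in\widehat\Gamma$, with $N=\ord\chi(g)\ge2$. Suppose that $0\ne x\in\ug$ satisfies $\Delta(x)=x\ot1+g\ot x$ and $hxh^{-1}=\chi(h)x$ for all $h\in\Gamma$. Then $\chi^N=\varepsilon$.
\end{lemma}

\begin{proof}
Let $\gamma$ be as in Lemma \ref{lem:fibres} \ref{fib-cleft}. The elements $\gamma(h)\gamma(h')\gamma(hh')^{-1}$ are coinvariant, so they form a $2$-cocycle on $\Gamma$ with values in $1+\mg$. This group is uniquely divisible, so the cocycle is a coboundary. Thus there are $z_h\in1+\mg$ such that $h\mapsto\widetilde h=z_h\gamma(h)$ is a group homomorphism. Put
\[
\widetilde x=\frac1{|\Gamma|}\sum_{h\in\Gamma}\chi(h)^{-1}\,\widetilde h\,z_g\gamma(x)\,\widetilde h^{-1}.
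\]
This element lifts $x$, it has weight $\chi$ under conjugation by $\Gamma$, and $\rho(\widetilde x)=\widetilde x\ot1+\widetilde g\ot x$. Therefore $\rho(\widetilde x^N)=\widetilde x^N\ot1+\widetilde g^N\ot x^N$.

Suppose that $\chi^N\ne\varepsilon$. By \eqref{eq:skew-primitive}, $x^N$ commutes with $\Gamma$, so $x^N=0$. Then $\widetilde x^N\in A^{\co\ug}=Z$ is central, so $\widetilde x^N=0$. By the Nichols--Zoeller theorem $\ug$ is free over the Hopf subalgebra generated by $\Gamma$ and $x$, hence over $\ku[x]\simeq\ku[t]/(t^N)$. Lifting a basis, we see that $A$ is free over $Z\ot\ku[t]/(t^N)$, with $t$ acting as $\widetilde x$. A finite projective resolution of the trivial $A$-module now restricts to a finite projective resolution of $\ku$ over $\ku[t]/(t^N)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointed}]
(a) Choose $x_i\in\ug$ skew-primitive of weight $\chi_i$, lifting a generator of $\ku_{g_i}^{\chi_i}$. Here $C$ is the group algebra of the central group-likes, so $\chi_i$ factors through the image of $\Gamma$ in $\ub$. The image of $x_i$ in $\ub$ is non-zero, as the class of $x_ie_C$ in the coradically graded Hopf algebra is $x_i\#e_C$. The claim follows from Lemmas \ref{lem:reduction} and \ref{lem:rank-one}.

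(b) By \cite{An-crelle}, the coradically graded Hopf algebra of $\ug$ is $\ug_0=\toba(V)\#\ku\Gamma$. By \cite{AG}, $\ug\simeq\ug_0^\sigma$ for a Hopf $2$-cocycle $\sigma$. We may assume that
\begin{align}\label{eq:sigma}
\sigma(h,a)&=\sigma(a,h)=\varepsilon(a), & h&\in\Gamma,\ a\in\ug_0.
\end{align}
Indeed, twisting $\ug_0$ by the restriction of $\sigma$ to $\Gamma$ gives the coradically graded Hopf algebra of $\ug$. So we may first take $\sigma$ trivial on $\Gamma\times\Gamma$. The associated cleft object then contains $\ku\Gamma$ and has a section $\gamma$ that is the identity on $\ku\Gamma$. The average $a\mapsto|\Gamma|^{-2}\sum_{h,h'}h^{-1}\gamma(hah')h'^{-1}$ is a $\Gamma$-bilinear section. It is convolution invertible, because it is so on the coradical, and its cocycle satisfies \eqref{eq:sigma}.

By Example \ref{ex:groups} \ref{ex:abelian} and Proposition \ref{prop:cover}, $\ug_0$ has an integration $\pi:U_0=\htoba\#\ku\Gamma\to\ug_0$. Pull $\sigma$ back along $\pi$ and put $U=U_0^\sigma$. For $z\in Z$ we have $\lambda(z)\in\ku\Gamma\ot Z$ and $\rho(z)=z\ot1$. By \eqref{eq:sigma}, left and right multiplication by $z$ are the same in $U$ as in $U_0$. Hence $Z$ is a central left coideal subalgebra of $U$, the algebra $U$ is free of finite rank over $Z$, and $U/Z^+U\simeq\ug$.

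The grading of $U_0$ defines an increasing algebra filtration of $U$. Its associated graded algebra is $U_0$, because $\sigma$ is trivial on $\Gamma\times\Gamma$. Thus $\gldim U\le\gldim U_0<\infty$.
\end{proof}

\subsection{Drinfeld doubles}\label{subsec:doubles}

\begin{cor}
Let $\Gamma$ be a finite abelian group and let $H=\toba(V)\#\ku\Gamma$ be finite-dimensional. The Drinfeld double $D(H)$ is integrable if and only if $V$ is admissible over $\Gamma$.
\end{cor}

\begin{proof}
The Hopf algebra $D(H)$ is pointed with group $\Gamma\times\widehat\Gamma$. The generators of $V$ and $V^*$ have mutually inverse weights. These weights are given by $\chi_i$ on $\Gamma$ and by evaluation at $g_i^{\pm1}$ on $\widehat\Gamma$. So the condition in Theorem \ref{thm:pointed} (a) is exactly \eqref{eq:admissible}.

If it holds, then $V$ is of Cartan type by Lemma \ref{lem:cartan}. The Dynkin diagram of $D(H)$ is the disjoint union of that of $V$ and a copy with inverted labels. So Theorem \ref{thm:pointed} (b) applies.
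\end{proof}

For conormal integrations we can allow any group and any lifting.

\begin{theorem}
Let $H$ be a finite-dimensional Hopf algebra whose coradical is a Hopf subalgebra, for instance a pointed one. If $D(H)$ has a conormal formal integration, then the infinitesimal braiding of $H$ is admissible, and hence of finite Cartan type.
\end{theorem}

\begin{proof}
The Hopf subalgebra $\ug=H^{*\,\mathrm{cop}}$ of $D=D(H)$ has the Chevalley property. Admissibility is preserved on passing to duals and to opposite coproducts. By Theorem \ref{thm:necessary}, it is enough to find a regular deformation of $\ug$.

By Lemma \ref{lem:reduction}, $D$ has a regular deformation $A'$. Consider the subalgebra
\[
A=\{a\in A':\rho(a)\in A'\ot\ug\}.
\]
It is a right $\ug$-subcomodule and a left $D$-subcomodule. By Lemma \ref{lem:fibres} \ref{fib-cleft}, $A\simeq Z\ot\ug$ and $A/\mg A=\ug$.

As a coalgebra $D=\ug\ot H$. So a $D$-comodule has coefficients in $\ug$ exactly when the induced coaction of $H$ is trivial. This property is preserved by extensions, because $H$ has no non-zero primitive elements. It therefore holds for the left comodules $A/\mg^nA$, and we get $\lambda(A)\subseteq\ug\ot A$.

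By the Nichols--Zoeller theorem $D$ is free over $\ug$. Lifting a basis, we see that $A'$ is free over $A$. So the trivial module has a finite projective resolution over $A$. Let $X$ be a simple $A$-module; it is a $\ug$-module. The $A$-module $A\ot X$, defined through $\rho$, is free. Tensoring the resolution with $X$ thus gives a finite projective resolution of $X$. Since $A$ is finite over the complete local ring $Z$, it follows that $\gldim A<\infty$.
\end{proof}

\end{document}
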